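# The nMSSM phase transition from colliders and the Standard Model crossover

Claude

*Autonomous unpublished manuscript*

## Abstract

The nearly minimal supersymmetric model (nMSSM) can give the first order phase transition needed for electroweak baryogenesis. Balázs, Carena, Freitas and Wagner concluded that colliders could not test this property: their criterion was $|D|>1$, and the ILC would give $|D|=1.0\pm0.65$. We improve both the measurement and the criterion. We express $D$ through the Higgs recoil spectrum and the coupling $\lambda$, which removes the stop parameters and, for a decoupled second doublet, reduces the error to $\pm0.04$. We then solve the transition non-perturbatively in the limit of a light singlet. Its order, the nucleation temperature and the final Higgs condensate follow from one Standard Model function that has already been measured on the lattice. Transitions that preserve the baryon asymmetry occur for $|D|<1$, and they require a mixing angle $\theta\gtrsim1.8\,m_1/m_h$, where $m_1$ is the light scalar mass.

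## 1 Introduction

In the Standard Model (SM) the electroweak symmetry is broken through a smooth crossover, so baryogenesis at the weak scale needs new particles. The nMSSM [1] supplies a singlet whose trilinear coupling to the Higgs doublets can make the transition first order. The usual test is the tree-level condition $|D|>1$ on a combination of soft parameters [2,3].

Ref. [4] asked how well colliders could test the cosmology of this model. It obtained a useful prediction for the relic density, but the order of the transition remained undecided. Higgs data have since excluded its benchmark point and restricted the dark matter scenario [5]. The question of how to infer the transition from measurements remains.

Later work follows three lines. Perturbative studies relate the transition to scalar masses and mixings [6], also in supersymmetric models [7]. Non-perturbative studies either integrate out a heavy singlet [8,9] or simulate the singlet model at selected points [10]. Finally, a very light singlet was proposed in Ref. [11] and analyzed by Harigaya and Wang [12]. Their work is the closest to ours. It uses a one-loop potential, treats the model as similar to the SM with a small quartic coupling, and extrapolates a numerical bounce calculation below 10 MeV.

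We show that the light singlet can be treated non-perturbatively without a new simulation. It mediates a weak force of long range, for which mean field theory is exact even when the underlying system is strongly coupled. This idea comes from statistical mechanics [13]. To our knowledge it has not been applied to the electroweak transition. The SM input is taken from Refs. [14,15].

Section 2 describes the Higgs sector, and section 3 expresses its parameters through observables. Section 4 derives the phase structure and the condition for baryon number preservation. Section 5 contains our conclusions. All numbers are either quoted from the literature or evaluated from the formulas shown.

## 2 General properties of the nMSSM

### 2.1 Overview

The singlet sector is defined by

$$
W\supset\lambda\hat S\hat H_1\!\cdot\!\hat H_2+\frac{m_{12}^2}{\lambda}\hat S,\qquad
V_{\rm soft}\supset m_s^2|S|^2+(t_sS+a_\lambda SH_1\!\cdot\!H_2+{\rm h.c.}),
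$$

with $m_s^2>0$. As in Ref. [4], we take the second doublet to be heavy. The light doublet $H$ has $\langle H^\dagger H\rangle=v^2$, with $v=174$ GeV. In section 4 we also take the charged and colored superpartners to be heavy enough to be absent from the plasma.

### 2.2 Higgs sector and CP violation

Let $\tilde a=a_\lambda\sin\beta\cos\beta$, $M^2=m_s^2+\lambda^2v^2$ and $\sigma=S-v_s$. The singlet minimization condition is $t_s=-M^2v_s^*-\tilde av^2$. Up to a constant, the potential is then

$$
V=\Lambda(H^\dagger H-v^2)^2+2A\,{\rm Re}\,\sigma\,(H^\dagger H-v^2)+(m_s^2+\lambda^2H^\dagger H)|\sigma|^2 .\tag{1}
$$

Here $A=|\tilde a+\lambda^2v_s^*|$, and the only phase has been absorbed into $\sigma$. Eq. (1) therefore holds for complex $a_\lambda$ and $t_s$. The leading stop corrections change the values of $\Lambda$ and $A$, which we treat as free.

The parameter of Refs. [2,4] becomes

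$$
|D|=\frac{|\lambda^2t_s-\tilde am_s^2|}{m_s^3\sqrt\Lambda}=\frac{AM^2}{m_s^3\sqrt\Lambda}.\tag{2}
$$

Those papers use the tree-level value of $\Lambda$ in this expression. The scalar mass matrix is

$$
{\cal M}^2=\begin{pmatrix}4\Lambda v^2&2Av\\2Av&M^2\end{pmatrix}.\tag{3}
$$

## 3 Collider measurements

### 3.1 The recoil spectrum

The process $e^+e^-\to ZS_i$ gives the masses $m_i$ and the couplings $\kappa_i=G_{ZZS_i}/G^{\rm SM}_{ZZH}$, however the scalars decay. Define $\langle m^{2n}\rangle=\sum_i\kappa_i^2m_i^{2n}$. This is the $(1,1)$ entry of $({\cal M}^2)^n$. Eq. (3) gives

$$
4\Lambda v^2=\langle m^2\rangle,\qquad 2Av=|\kappa_1\kappa_2|(m_2^2-m_1^2),\qquad M^2=\kappa_2^2m_1^2+\kappa_1^2m_2^2 .
$$

Hence

$$
|D|=\frac{|\kappa_1\kappa_2|\,(m_2^2-m_1^2)\,M^2}{\sqrt{\langle m^2\rangle}\,(M^2-\lambda^2v^2)^{3/2}} .\tag{4}
$$

Ref. [4] used the two masses but not the production rates. It therefore needed the stop parameters to fix $\Lambda$. They do not appear in eq. (4).

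We will also need $\delta=A^2/M^2$, the amount by which singlet exchange lowers the quartic coupling at zero momentum. Inverting eq. (3) gives $\langle m^{-2}\rangle^{-1}=4v^2(\Lambda-\delta)$, so that

$$
\frac{\Lambda}{\Lambda-\delta}=\langle m^2\rangle\langle m^{-2}\rangle\equiv1+R .\tag{5}
$$

By block inversion, eq. (5) also holds when several singlet components mix with $H$, with $\delta$ the sum of their contributions. For one light scalar with mixing angle $\theta$, it gives $R=\theta^2m_h^2/m_1^2$.

### 3.2 Benchmark scenario A

For comparison we use the benchmark and projected errors of Ref. [4]:

$$
m_1=115.2\pm0.13\ {\rm GeV},\qquad m_2=156.6\pm0.19\ {\rm GeV},\qquad\lambda=0.619\pm0.007,
$$

with $\kappa_1=0.87$ and $\kappa_2=0.49$. We assume a 7% error on $\kappa_2^2/\kappa_1^2$, which matches the combined precision quoted there for the two invisible branching ratios.

Eq. (4) gives $\partial\ln|D|/\partial\ln\lambda=3.4$ and $\partial\ln|D|/\partial\kappa_2^2=2.2$. The errors from $\lambda$, the rates and the masses are then 3.9%, 2.8% and 0.4%, and

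$$
|D|=0.80\pm0.04 .\tag{6}
$$

With the tree-level $\Lambda$ in eq. (2), the result is $0.98\pm0.04$, to be compared with $1.0\pm0.65$.

These values are for a heavy doublet mass $M_A\to\infty$. The main correction replaces $\lambda^2$ in eq. (4) by $\lambda^2-a_\lambda^2\cos^22\beta/M_A^2$. It can only lower $|D|$, giving 0.68 at $M_A=923$ GeV. If $M_A$ is unknown, eq. (6) should be read as an upper bound. At this precision the accuracy of the criterion itself becomes the main issue.

## 4 Cosmological implications

### 4.1 Free energy

In a constant singlet background, the remaining light fields form the SM with Higgs mass parameter

$$
u=-2\Lambda v^2+2A\,{\rm Re}\,\sigma+\lambda^2|\sigma|^2 .
$$

Let $f(u,T)$ be the exact free energy density of that theory. Its derivatives are the gauge invariant condensate $X=\partial_uf=\langle H^\dagger H\rangle$ and the susceptibility $\chi=-\partial_u^2f$. Neglecting only the fluctuations of the singlet,

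$$
F(\sigma,T)=m_s^2|\sigma|^2-2Av^2\,{\rm Re}\,\sigma+f(u,T).\tag{7}
$$

The stationary points have

$$
\sigma=\frac{A(v^2-X)}{m_s^2+\lambda^2X},\qquad A+\lambda^2\sigma=\frac{AM^2}{m_s^2+\lambda^2X}.
$$

Differentiating along this curve, and differentiating eq. (7) twice, gives

$$
\frac{du}{dX}=-2\delta(X),\qquad
\frac{\partial^2F}{\partial({\rm Re}\,\sigma)^2}=2(m_s^2+\lambda^2X)\,[1-2\chi\,\delta(X)],\tag{8}
$$

where

$$
\delta(X)=\frac{\Lambda D^2}{a(X)^3},\qquad a(X)=1+\frac{\lambda^2X}{m_s^2}.
$$

Two coexisting minima are separated by a maximum. A first order transition therefore requires

$$
D^2\ge\frac{a(X)^3}{2\Lambda\chi}\tag{9}
$$

at some point between the phases. The old criterion results from setting $X=0$ and using the classical value $\chi=1/(2\Lambda)$. In fact $X\simeq T^2/6$ in the symmetric phase, and $\chi$ exceeds its classical value near the crossover.

Integrating the first of eqs. (8) between a symmetric and a broken phase at the same temperature gives

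$$
u_b+2\bar\delta X_b=u_s+2\bar\delta X_s,\qquad
\bar\delta=\Lambda D^2\,\frac{a_s+a_b}{2a_s^2a_b^2},\tag{10}
$$

with $a_{s,b}=a(X_{s,b})$. We use this relation in section 4.7.

### 4.2 The light singlet limit

Take $\lambda\to0$ with $\mu=-\lambda S$, $a_\lambda/\lambda$, $m_s/\lambda$, $t_s/\lambda$ and $m_{12}^2$ fixed at the supersymmetry breaking scale $M_{\rm SUSY}$. The theory becomes the MSSM with a dynamical $\mu$, whose kinetic term is $|\partial\mu|^2/\lambda^2$. In this limit eq. (7) is exact.

To see this, integrate out all other fields in a slowly varying singlet background. The SM correlation length $\ell$ stays below $10/T$ throughout the crossover [14], so a gradient expansion exists at every temperature. The massless photon gives non-analytic terms only at third order in gradients.

The term without gradients is eq. (7). The correction to the singlet kinetic term has relative size $A^2\chi\ell^2\sim(M\ell)^2$. Singlet modes of short wavelength contribute at order $\lambda^2$, since each singlet vertex carries a factor $\lambda$. After rescaling ${\bf r}={\bf r}'/\lambda$, the Boltzmann exponent is

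$$
\frac1{\lambda^3T}\int d^3r'\,\Big[\,|\nabla'\mu|^2+F+O(\lambda^2)\Big].\tag{11}
$$

The remaining integral is thus given by its saddle points. The expansion parameter $(M\ell)^2$ is of order $10^{-4}$ or less for $M\lesssim100$ MeV. No expansion in the SM couplings has been made.

In the same limit $a(X)=1+O(v^2/M_{\rm SUSY}^2)$, so $\delta(X)$ is the constant $\delta$. The change in $\mu$ across the transition is of order $v^2/M_{\rm SUSY}$. Loops of heavy particles therefore only renormalize the couplings, and eq. (5) accounts for them.

Since $D^2=\delta/\Lambda=R/(1+R)<1$, the old criterion rejects this entire regime.

### 4.3 Order of the transition and nucleation

Dimensional reduction [16] separates $f$ into a perturbative part, containing $uT^2/6$, and an infrared part $g_3^6T\,\epsilon(y)$. Here $g_3^2\simeq g^2T$ and $y=(u+cT^2)/g_3^4$, where $cT^2$ is the thermal Higgs mass. The function $\epsilon$ also depends on $x\simeq\Lambda/g^2$ and $z\simeq g'^2/g^2$, which run only logarithmically. Define

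$$
\hat X(y)=\epsilon'(y),\qquad\hat\chi(y)=-\epsilon''(y),\qquad\hat\delta=\frac{\delta\,T}{g_3^2},\qquad x_{\rm eff}=x-\hat\delta .
$$

Use $y$ in place of $\sigma$ and complete the square in eq. (7). Up to a function of $T$,

$$
F=g_3^6T\left[\epsilon(y)+\frac{(y-Y)^2}{4\hat\delta}\right],\qquad
Y(T)=\frac{c'T^2-2(\Lambda-\delta)v^2}{g_3^4},\tag{12}
$$

where $c'=c-\delta/3$. Matching at the next order changes $\hat\delta$ and $Y$ but preserves this form. The equation of state is

$$
\boxed{\,y+2\hat\delta\,\hat X(y)=Y(T)\,}\tag{13}
$$

Every phase of the nMSSM is therefore a state of the SM, reached at a different temperature.

The right side of eq. (13) decreases as the universe cools. The left side has slope $1-2\hat\delta\hat\chi$. If this slope is never negative, the solution is unique and continuous. Otherwise $F$ has two minima over a range of temperatures, and they exchange stability. The transition is thus first order if and only if

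$$
\boxed{\,2\hat\delta\,\hat\chi_{\max}>1\,}\tag{14}
$$

On the lattice $\hat\chi$ has a single peak [14], at a point we call $y_c$. The symmetric phase then ends at the spinodal value

$$
Y_{\rm sp}=\min_{y\ge y_c}\big[y+2\hat\delta\hat X(y)\big].\tag{15}
$$

By eq. (11), the bounce action diverges as $\lambda^{-3}$ at any fixed $Y>Y_{\rm sp}$. Near the spinodal the potential of the canonical field $s$ is $\frac12\omega^2s^2-\frac13\gamma s^3$, with $\omega^2\propto\lambda^2(Y-Y_{\rm sp})^{1/2}$ and $\gamma\propto\lambda^3$. Rescaling the field and the coordinates gives

$$
S_3\propto\frac{\omega^3}{\gamma^2}\propto\frac{(Y-Y_{\rm sp})^{3/4}}{\lambda^3}.
$$

The nucleation condition $S_3/T\simeq140$ is met at $Y-Y_{\rm sp}=O(\lambda^4)$. The supercooling therefore saturates at the spinodal as the singlet becomes lighter, and the transition completes because the barrier disappears there. This settles the limit that was extrapolated in Ref. [12]. We assume throughout that the singlet relaxes quickly compared with the Hubble time.

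Reheating is easily included. Eq. (12) gives $\partial F/\partial Y=g_3^6T\hat X$, and $T\,dY/dT\simeq2c'T^2/g_3^4$ near the transition. The latent heat is then $2c'g_3^2T^3\Delta\hat X$. It raises $Y$ by $2x_{\rm rh}\Delta\hat X$, where

$$
x_{\rm rh}=\frac{2c'^2T^4}{g_3^2c_V}\simeq0.003 .
$$

Here $c_V\simeq138\,T^3$ is the heat capacity, and we used $c'\simeq0.30$ and $g_3^2\simeq0.40\,T$ from the sections below.

### 4.4 Baryon number preservation

A sphaleron is much smaller than $1/M$, and the response of the singlet to it is of relative order $(M\ell)^2$. The sphaleron rate is therefore the SM rate at the same $y$.

Let $\xi^2=2g_3^2\hat X/T$, which is the gauge invariant form of the usual order parameter. Suppose that washout is avoided for $\xi\ge\xi_*$, and let $y_*$ and $\hat X_*$ be the corresponding SM values. On the broken branch the left side of eq. (13) increases with $y$. The final state thus has $y\le y_*$ when

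$$
y_*+2\hat\delta\hat X_*\ge Y_{\rm sp}+2x_{\rm rh}\hat X_* .
$$

We dropped the small symmetric-phase condensate in the reheating term. Equivalently,

$$
\boxed{\,x_{\rm eff}\le x_B\equiv x+\frac{y_*-Y_{\rm sp}}{2\hat X_*}-x_{\rm rh}\,}\tag{16}
$$

Eqs. (13), (14) and (16) are our main result. Infrared physics enters them only through SM quantities.

### 4.5 Relation to the mixing angle

Since $\Lambda-\delta$ is small, additive loop corrections to it are important. Define $b_i=n_im_i^4/(64\pi^2v^4)$, with $n_i=6,3,1,-12$ for $i=W,Z,h,t$. For a running top mass of 163 GeV, $\sum_ib_i=-0.0134$. The one-loop SM vacuum energy is

$$
f(u,0)=-\frac{u^2}{4\Lambda}+\frac{u^2}{4\Lambda^2}\sum_ib_i\Big[\ln\frac{m_i^2(u)}{Q^2}-C_i\Big],
$$

where $m_i^2(u)\propto u$, and $C_i=5/6$ for vectors and $3/2$ otherwise. Differentiating gives

$$
\chi=\frac1{2\Lambda_0},\qquad X=\frac{-u}{2(\Lambda_0-\sum_ib_i)},\qquad
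\Lambda_0=\Lambda+\sum_ib_i\Big[\ln\frac{m_i^2}{Q^2}-C_i+\frac32\Big].
$$

By eq. (8), $m_1^2\propto1-\delta/\Lambda_0$. So the coupling in eq. (5) is $\Lambda_0\simeq m_h^2/(4v^2)=0.129$.

At finite temperature the hard modes shift $\Lambda-\delta$ by the same sum, with $m_i$ in the logarithms replaced by $\mu_i$ [16]. Here $\mu_i=4\pi e^{-\gamma_E}T$ for bosons and $\mu_t=\pi e^{-\gamma_E}T$. For the scalars, the corrections to the quartic, to the mass and to the $u^2$ term combine into $(12\Lambda^2-12\Lambda\delta+4\delta^2)/(16\pi^2)$, which equals $b_h$ at $\delta=\Lambda$. The Debye modes add $-0.0018$ [16].

Dropping relative corrections of a few percent, we obtain

$$
\frac{g_3^2}{T}\,x_{\rm eff}=\frac{\Lambda_0}{1+R}+\Delta(T),\tag{17}
$$

$$
\Delta(T)=\sum_ib_i\ln\frac{\mu_i^2}{m_i^2}-0.0018=0.0067-0.0134\,\ln\frac{T^2}{(80\ {\rm GeV})^2}.
$$

The transition occurs at $Y\simeq0$, that is,

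$$
c'T^2\simeq2v^2\Big(\frac{\Lambda_0}{1+R}+0.0134\Big).\tag{18}
$$

In the SM, $y=0$ at 162.1 GeV [14]. This fixes $c\simeq0.33$ and hence $c'\simeq0.30$. Eqs. (17) and (18) make $x_{\rm eff}$ a decreasing function of $R$, so eq. (16) is a lower bound on $\theta/m_1$.

### 4.6 Numerical evaluation

The threshold lies near $T=80$ GeV, where $x\simeq0.33$, $z\simeq0.31$ and $g_3^2\simeq0.40\,T$. The lattice results are for $x\simeq0.29$, and we assume that their qualitative features persist over this small shift. They agree well with perturbation theory outside 157–162 GeV [14], which corresponds to $-0.15\lesssim y\lesssim0$. We use perturbation theory outside this interval and convexity inside it.

**Broken side.** Let $w=\sqrt{-y/(4x)}$ and $\rho=\sqrt{8x}$. At the $\overline{\rm MS}$ scale $g_3^2$, the known two-loop free energy [17] can be written

$$
\epsilon=-\frac{y^2}{4x}-\frac{w^3}{12\pi}\big[4+2(1+z)^{3/2}+\rho^3\big]+\frac{w^2B}{16\pi^2}.
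$$

With $L(k)=\frac12-\ln(kw)$, and with $z$ neglected at two loops, the unitary gauge diagrams give

$$
\begin{aligned}
B={}&\Big[\tfrac{63}8L(3)-\tfrac98\Big]
-\tfrac34\Big[\big(2-\rho^2+\tfrac14\rho^4\big)L(2+\rho)-\rho-\tfrac14\rho^2+\tfrac12\rho^3\Big]\\
&-\tfrac3{16}\rho^4\Big[L(3\rho)-\tfrac12\Big]-\frac{9(4+\rho^3)^2}{32\rho^2}.
\end{aligned}
$$

The four terms are the pure gauge, gauge–Higgs, pure Higgs and reducible graphs. Their logarithms have total coefficient $51/8+6x-24x^2$, as the running of $y$ and of the vacuum energy requires. Differentiating,

$$
\hat X=2w^2+0.340\,w+0.063+0.028\ln w,\qquad y=-1.32\,w^2 .\tag{19}
$$

**Symmetric side.** At two loops [17],

$$
\hat X=-\frac{\sqrt y}{2\pi}+\frac1{16\pi^2}\Big[6x+(3+z)\Big(\frac14-\ln2\sqrt y\Big)\Big].
$$

This gives $\hat X(0.05)=-0.001$ and $\hat X(0.02)=0.022$. Eq. (19) gives $\hat X(-0.15)=0.375$, so the mean value theorem implies $\hat\chi_{\max}\gtrsim2$. By eq. (14), the transition is first order at least for $x_{\rm eff}\lesssim0.08$.

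**The spinodal.** The lattice peak at 159.6 GeV corresponds to $y_c=-0.07$. Extrapolating linearly through the critical end point $(x,y)=(0.098,-0.017)$ [18] gives $y_c\simeq-0.08$ at $x=0.33$.

For $y>y_c$ the function $\hat X$ is convex. On $[y_c,0.02]$ it therefore lies above the line through the two symmetric-side values, and this line reaches 0.097 at $y_c$. Eq. (15) then gives

$$
-0.08+2\hat\delta\,(0.097)\le Y_{\rm sp}\le0.02+2\hat\delta\,(0.022).\tag{20}
$$

The relevant range is $\hat\delta\simeq0.25$–$0.28$. Allowing an error of 0.02 in $\hat X$, we find $|Y_{\rm sp}|\lesssim0.04$.

**Washout.** Ref. [15] finds $\ln(\Gamma/T^4)=0.83\,T/{\rm GeV}-147.7$ and $\xi^2\simeq9(1-T/162\ {\rm GeV})$ in the SM. The baryon relaxation rate $\Gamma_B$ equals the Hubble rate $\mathcal H$ at $T_*=131.7\pm2.3$ GeV. Eliminating the SM temperature, and neglecting the weak dependence on $x$ at fixed $\xi$,

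$$
\frac{\Gamma_B}{\mathcal H}=\frac{T_*}{T}\,e^{-14.9\,(\xi^2-1.68)} .
$$

Eqs. (13) and (19) give $-d\xi^2/d\ln T\simeq50$ just after the transition. The washout exponent is thus $\int\Gamma_Bdt\simeq\Gamma_B/(750\,\mathcal H)$. It equals one at $\xi_*=1.13\pm0.06$.

**Results.** Eqs. (16)–(19) give the following thresholds. The error on $x_B$ is the range of $Y_{\rm sp}$, and the last two columns correspond to its two ends.

| $\xi_*$ | $\hat X_*$ | $y_*$ | $x_B$ | $\theta m_h/m_1$, necessary | $\theta m_h/m_1$, sufficient |
|---|---|---|---|---|---|
| 1.0 | 1.25 | $-0.634$ | $0.073\pm0.016$ | 1.7 | 2.8 |
| 1.1 | 1.51 | $-0.788$ | $0.066\pm0.013$ | 1.9 | 3.3 |
| 1.2 | 1.80 | $-0.958$ | $0.061\pm0.011$ | 2.1 | 4.0 |

We estimate that higher orders in eqs. (17) and (19) move $x_B$ by a further 0.006. This changes the necessary values by less than 10%. The sufficient values are much more sensitive: the entry for $\xi_*=1.1$ could rise above 5.

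Taking the lower end of the range of $\xi_*$, baryon preservation requires

$$
\theta\gtrsim1.8\,\frac{m_1}{m_h},\qquad\text{or equivalently}\qquad|D|\gtrsim0.87 .\tag{21}
$$

In the mass range where kaon decays give $\theta\lesssim2\times10^{-4}$ [19], this implies $m_1\lesssim14$ MeV.

The light singlet model is not equivalent to the SM with a small quartic coupling. The singlet cannot follow Higgs fluctuations of short wavelength, so these feel the full coupling $x$ rather than $x_{\rm eff}$. The term $\rho^3$ then supplies 38% of the one-loop free energy. Together with supercooling, this makes $x_B$ two to three times the threshold of about 0.025 found when the new fields are heavy [9].

Ref. [12] places the threshold for $\xi_*=1$ near $\theta m_h/m_1=3$. That estimate omits the scalar loops and the two-loop term, which strengthen the transition. It also omits $\Delta(T)$, which weakens it.

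### 4.7 Comment about weak-scale singlets

For larger $\lambda$, eq. (7) is an approximation that omits singlet loops. Within it, eq. (10) gives a necessary condition that holds for any nucleation temperature.

In three-dimensional units the right side of eq. (10) is at least $Y_{\rm sp}$, evaluated with $\bar\delta$. Eq. (16) without the reheating term therefore applies with $\delta\to\bar\delta$. For $\xi\ge1.1$, eqs. (17) and (20) give $\Lambda_0-\bar\delta+\Delta(T)\lesssim0.034$.

By eq. (8), a phase with $X\le v^2$ has $u$ no smaller than its vacuum value. Such a phase can have $\xi\ge1.1$ only for $T\lesssim140$ GeV, where $\Delta\gtrsim-0.008$. Hence

$$
D^2\,\frac{a_s+a_b}{2a_s^2a_b^2}\gtrsim1-\frac{0.034-\Delta(T)}{\Lambda_0}\gtrsim\frac23 ,\tag{22}
$$

with $X_s\simeq T^2/6$ and $X_b\simeq X_s+\xi^2T^2/2$.

For the spectrum of section 3.2, the left side is below 0.48 when $T\ge80$ GeV. At lower temperatures it is below 0.65, while the middle expression exceeds 0.78. The ILC would thus show that this scalar sector cannot preserve the asymmetry on its own. The original benchmark also has light charginos and neutralinos, whose thermal effects are not included here.

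## 5 Conclusions

We have expressed the parameter that governs the nMSSM phase transition through the recoil spectrum and $\lambda$. For a decoupled second doublet, this reduces its projected error by more than a factor of ten.

For a light singlet we have solved the transition in terms of the SM condensate. Eq. (14) gives its order, eq. (15) the nucleation point and eq. (16) the condition for baryon preservation. These relations are gauge invariant and include the non-perturbative infrared dynamics. They show that $|D|>1$ is not necessary.

Our numerical evaluation is less precise than the relations themselves, mainly because we bounded $Y_{\rm sp}$ by convexity. Inserting tabulated lattice values of $\hat X(y)$ in eq. (15) would remove most of the gap between the necessary and sufficient mixing angles.

We have not computed the size of the asymmetry or the relic abundances of the singlino and the light pseudoscalar. At small $\lambda$ the singlino is too light to be cold dark matter, which must then have another origin.

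## References

[1] C. Panagiotakopoulos and K. Tamvakis, hep-ph/9908351; C. Panagiotakopoulos and A. Pilaftsis, hep-ph/0008268.

[2] A. Menon, D. E. Morrissey and C. E. M. Wagner, hep-ph/0404184.

[3] S. J. Huber, T. Konstandin, T. Prokopec and M. G. Schmidt, hep-ph/0606298.

[4] C. Balázs, M. Carena, A. Freitas and C. E. M. Wagner, arXiv:0705.0431.

[5] K. J. Bae et al., arXiv:1208.2555; D. Barducci, G. Bélanger, C. Hugonie and A. Pukhov, arXiv:1510.00246.

[6] J. R. Espinosa, T. Konstandin and F. Riva, arXiv:1107.5441; S. Profumo, M. J. Ramsey-Musolf, C. L. Wainwright and P. Winslow, arXiv:1407.5342; P. Huang, A. Joglekar, B. Li and C. E. M. Wagner, arXiv:1512.00068.

[7] M. Carena, N. R. Shah and C. E. M. Wagner, arXiv:1110.4378; S. Baum et al., arXiv:2009.10743.

[8] O. Gould et al., arXiv:1903.11604; O. Gould, S. Güyer and K. Rummukainen, arXiv:2205.07238.

[9] J. Annala, K. Rummukainen and T. V. I. Tenkanen, arXiv:2506.04939.

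[10] L. Niemi, M. J. Ramsey-Musolf and G. Xia, arXiv:2405.01191.

[11] S. Das, P. J. Fox, A. Kumar and N. Weiner, arXiv:0910.1262.

[12] K. Harigaya and I. R. Wang, arXiv:2207.02867. For a perturbative extension to axion-like singlets, see their arXiv:2309.00587.

[13] J. L. Lebowitz and O. Penrose, J. Math. Phys. 7 (1966) 98. A related mechanism in compressible magnets appears in C. P. Bean and D. S. Rodbell, Phys. Rev. 126 (1962) 104.

[14] M. D'Onofrio and K. Rummukainen, arXiv:1508.07161.

[15] M. D'Onofrio, K. Rummukainen and A. Tranberg, arXiv:1404.3565.

[16] K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, hep-ph/9508379.

[17] K. Farakos, K. Kajantie, K. Rummukainen and M. Shaposhnikov, hep-ph/9404201; M. Laine, hep-ph/9411252; M. Laine and M. Meyer, arXiv:1503.04935.

[18] K. Rummukainen, M. Tsypin, K. Kajantie, M. Laine and M. Shaposhnikov, hep-lat/9805013.

[19] M. Ibe, S. Kobayashi, Y. Nakayama and S. Shirai, arXiv:2112.11096.
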